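\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Lo}{\mathsf L}
\newcommand{\No}{\mathsf N}
\newcommand{\Fm}{\mathsf{Fm}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Hpa}{\mathbf H_{pa}}
\newcommand{\Hun}{\mathbf H_{un}}
\newcommand{\Gp}{\mathfrak G_3{+}}
\newcommand{\Rp}{\mathfrak R_2{+}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Hereditary finitary unification in intermediate logics:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

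\begin{document}
\maketitle

\begin{abstract}
Dzik, Kost and Wojtylak proved that exactly four intermediate logics are maximal among those with nullary unification, and that exactly two are minimal among those with hereditary finitary unification. We give a short proof of their classification. A single argument shows that the formula $x\lor y$ is nullary in all four logics, and a single lemma on projective formulas supplies the unifiers above both minimal logics. Apart from textbook semantics and Jankov's theorem on characteristic formulas, everything is proved here.
\end{abstract}

\section{Introduction.}

A unifier of a formula in a logic is a substitution that turns the formula into a theorem. One would like to obtain all unifiers as instances of a few of them. Unification is unitary if one unifier always suffices, finitary if finitely many do, and nullary if for some formula no irredundant set of unifiers suffices.

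Ghilardi \cite{G99} showed that unification is finitary in intuitionistic logic {\sf INT} and unitary in the logic of the weak excluded middle. These properties need not pass to extensions: the first intermediate logics with nullary unification appeared in \cite{G04}. Dzik \cite{D06} related unification types to splittings. Dzik, Kost and Wojtylak \cite{DKW22} then characterized finitary unification in locally tabular logics by maps between classes of Kripke models. Some of their results have been recovered algebraically for the modal logic of the fork \cite{DD}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.7,every node/.style={inner sep=1.5pt,font=\small}]
\begin{scope}
\node(r) at (0,0){$r$};\node(b) at (-.8,1){$b$};\node(c) at (.8,1){$c$};
\draw(b)--(r)--(c);\node at (0,-.8){$\fF_2$};
\end{scope}
\begin{scope}[xshift=3.6cm]
\node(r) at (0,0){$r$};\node(b) at (-.8,1){$b$};\node(c) at (.8,1){$c$};\node(a) at (-.8,2){$a$};
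\draw(a)--(b)--(r)--(c);\node at (0,-.8){$\fG_3$};
\end{scope}
\begin{scope}[xshift=7.2cm]
\node(r) at (0,0){$r$};\node(b) at (-.8,1){$b$};\node(c) at (.8,1){$c$};\node(a) at (0,2){$a$};
\draw(a)--(b)--(r)--(c)--(a);\node at (0,-.8){$\fR_2$};
\end{scope}
\begin{scope}[xshift=10.8cm]
\node(r) at (0,0){$r$};\node(b) at (-.8,1){$b$};\node(c) at (.8,1){$c$};\node(a) at (-.8,2){$a$};\node(t) at (0,3){$t$};
\draw(t)--(a)--(b)--(r)--(c)--(t);\node at (0,-.8){$\Gp$};
\end{scope}
\begin{scope}[xshift=14.4cm]
\node(r) at (0,0){$r$};\node(b) at (-.8,1){$b$};\node(c) at (.8,1){$c$};\node(a) at (0,2){$a$};\node(t) at (0,3){$t$};
\draw(t)--(a)--(b)--(r)--(c)--(a);\node at (0,-.8){$\Rp$};
\end{scope}
\end{tikzpicture}
\caption{The Five Critical Frames.}\label{frames}
\end{figure}

Call a property of a logic \emph{hereditary} if all its extensions have it. The main result of \cite{DKW} is the following classification. It uses the frames of Figure~\ref{frames}, the class $\Hpa$ of forks on chains, and the class $\Hun$ of rhombuses on chains.

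\begin{enumerate}
\item[1)] $\Lo$ has hereditary projective approximation iff $\Lo(\Hpa)\subseteq\Lo$, iff $\Lo$ omits $\fG_3$ and $\fR_2$.
\item[2)] $\Lo$ has hereditary unitary unification iff $\Lo(\Hun)\subseteq\Lo$, iff $\Lo$ omits $\fF_2$, $\Gp$ and $\Rp$.
\item[3)] $\Lo$ has hereditary finitary unification iff it falls under 1) or 2). The two minimal such logics are locally tabular union splittings.
\item[4)] Every other logic is contained in one of
\begin{equation}\label{four}
\Lo(\fG_3),\qquad \Lo(\fF_2)\cap\Lo(\fR_2),\qquad \Lo(\Gp),\qquad \Lo(\Rp),
\end{equation}
and these are precisely the maximal logics with nullary unification.
\end{enumerate}

The proof in \cite{DKW} (we refer to the arXiv text) goes through the characterization from \cite{DKW22}. For the positive statements it constructs the required maps by coding valuations. For the negative ones it refutes the characterization separately in each logic of \eqref{four}, and then applies a further theorem, which excludes the infinitary type for locally tabular logics. Local tabularity comes from a theorem of Citkin \cite{C78,C25}.

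We prove 1)--4) without the characterization, the exclusion of the infinitary type, or Citkin's theorem. The other results of \cite{DKW} are neither used nor reproved. The main new observation is that, in all four logics, a unifier $\tau$ of $x\lor y$ remains a unifier when $\tau(x)$ is replaced by
\[
\tau(x)\land\Bigl(\tau(y)\to\bigwedge_{i,j\le k}\bigl((z_i\to z_j)\lor(z_j\to z_i)\bigr)\Bigr).
\]
If $\tau$ is general enough and $k$ is large, the new unifier is strictly more general. This gives the nullary type directly. For the positive statements we show that the strongest formula unified by a substitution is projective. In the unitary case this requires fixing the top point and adding one variable.

Several ingredients are borrowed. The extension property and the action of substitutions on models are Ghilardi's \cite{G99,G04}. Joining unifiers by negated variables is the method of filtering unification \cite{G99,GS,D06}. The pigeonhole identification of two points, and the use of an extra variable to record depth, come from \cite{DKW}. Improving every sufficiently general unifier is a familiar route to the nullary type \cite{B89,G97}. The analysis of regular and dense elements in Section~\ref{omit} follows the spirit of Citkin's work \cite{C78,C25}.

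\section{Basic Concepts.}

\subsection{Intermediate Logics.}

An \emph{intermediate logic} is a consistent set of formulas that contains {\sf INT} and is closed under modus ponens and substitution. We write $\Fm(X)$ for the formulas in a finite set $X$ of variables. A logic is \emph{locally tabular} if each $\Fm(X)$ is finite up to equivalence. The unproved facts of this subsection can be found in \cite{CZ}.

A \emph{frame} is a finite poset with a least point, its root. Maximal points are \emph{end points}, and $\up w=\{u:u\ge w\}$ is the \emph{cone} of $w$. The logic of a frame or class of frames is denoted by $\Lo(\fF)$ or $\Lo(\mathbf F)$. If $\Lo\subseteq\Lo(\fF)$, then $\fF$ is an \emph{$\Lo$-frame}; otherwise $\Lo$ \emph{omits} $\fF$. Cones and p-morphic images of $\Lo$-frames are $\Lo$-frames.

The frame $\fF{+}$ is $\fF$ with a new top point. The \emph{fork} $\fF_s$ is a root with $s\ge0$ incomparable points above it, and $\fR_s=\fF_s{+}$ is a \emph{rhombus}. The frame $\fG_3$ consists of a chain $r<b<a$ and a further end point $c>r$. The class $\Hpa$ consists of the forks with a possibly empty chain attached below the root. The class $\Hun$ consists of the one-point frame and all $\fF{+}$ with $\fF\in\Hpa$. Equivalently:
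\begin{itemize}
\item $\fF\in\Hpa$ iff $\up u=\{u\}$ whenever $u$ is incomparable with some point;
\item $\fF\in\Hun$ iff $\fF$ has a top $t$, and $\up u=\{u,t\}$ whenever $u$ is incomparable with some point.
\end{itemize}
A p-morphism maps cones onto cones, and incomparable points have incomparable preimages. Hence both classes are closed under p-morphic images, and clearly also under cones.

\begin{theorem}[Jankov \cite{J}; see \cite{CZ}]\label{jankov}
For each frame $\fQ$ there is a formula $\chi(\fQ)$ such that a logic omits $\fQ$ iff it contains $\chi(\fQ)$. If $\mathbf F$ is a class of frames, the $\Lo(\mathbf F)$-frames are the p-morphic images of cones of members of $\mathbf F$.
\end{theorem}

A \emph{model} over $X$ is a poset with a monotone assignment of \emph{colours} (subsets of $X$) to its points. Variables outside $X$ count as false. The \emph{theory} $\Th(w)$ of a point is the set of formulas of $\Fm(X)$ true at it. Colour-preserving p-morphisms preserve theories. For $\sigma\colon X\to\Fm(Z)$ and a model $\fM$, let $\sigma(\fM)$ be the model over $X$ on the same poset in which $x$ is true where $\sigma(x)$ is true in $\fM$. Then any $C\in\Fm(X)$ is true at a point of $\sigma(\fM)$ iff $\sigma(C)$ is true at that point of $\fM$.

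The \emph{canonical model} $W_X$ of $\Lo$ consists of the prime $\Lo$-theories in $\Fm(X)$, ordered by inclusion and coloured so that $\Th(w)=w$. A formula of $\Fm(X)$ belongs to $\Lo$ iff it is true throughout $W_X$. Suppose that $\Lo$ is locally tabular. Then $W_X$ is finite, each of its upsets is defined by a formula, and each of its cones is an $\Lo$-frame. In particular, $\Lo$ is the logic of its frames.

We write $\Up(\fF)$ for the Heyting algebra of upsets of $\fF$. A Heyting algebra is \emph{well-connected} if $0\ne1$ and $a\lor b=1$ implies $a=1$ or $b=1$. The finite well-connected algebras are the algebras $\Up(\fF)$. For $w\in W_X$, the quotient of $\Fm(X)$ by the theory $w$ is a well-connected algebra that validates $\Lo$. An element $a$ is \emph{dense} if $\neg a=0$, and \emph{regular} if $\neg\neg a=a$. The map $a\mapsto\neg\neg a$ is a homomorphism onto the Boolean algebra of regular elements.

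\subsection{The Problem of Unification.}

An \emph{$\Lo$-unifier} of $A$ is a substitution $\sigma$ with $\sigma(A)\in\Lo$. As in \cite{DKW}, substitutions have finite domains, and unifiers of $A$ are compared on $\Var(A)$. Thus $\tau\preccurlyeq\sigma$ ($\tau$ is \emph{more general} than $\sigma$) means that for some $\alpha$ we have $\alpha(\tau(x))\leftrightarrow\sigma(x)\in\Lo$ for all $x\in\Var(A)$.

A set $\Sigma$ of unifiers of $A$ is \emph{complete} if for every unifier $\sigma$ of $A$ there is $\tau\in\Sigma$ with $\tau\preccurlyeq\sigma$. Unification in $\Lo$ is \emph{unitary} if every unifiable formula has a one-element complete set. It is \emph{nullary} if some unifiable formula has no complete set that is minimal under inclusion. We say that $\Lo$ has \emph{hereditary finitary unification} if, in every extension of $\Lo$, every unifiable formula has a finite complete set. This includes the unitary case.

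A unifier $\varepsilon$ of $B$ is \emph{projective} if $B\to(\varepsilon(x)\leftrightarrow x)\in\Lo$ for all $x$ in its domain, and then $B$ is called projective too. In that case $\varepsilon\preccurlyeq\sigma$ for every unifier $\sigma$ of $B$, with $\alpha=\sigma$. The logic $\Lo$ has \emph{projective approximation} if for every $A$ there is a finite set $\Pi(A)\subseteq\Fm(\Var(A))$ of projective formulas, each implying $A$, such that every unifier of $A$ unifies some member of $\Pi(A)$. Their projective unifiers then form a finite complete set for $A$.

\section{Locally Tabular Logics.}

\subsection{Omitting Frames.}\label{omit}

An algebra is \emph{$\fQ$-free} if it has no subalgebra isomorphic to $\Up(\fQ)$. Implication turns joins in the antecedent, and meets in the consequent, into meets. This gives the following test.
\begin{quote}
$(*)$ A finite sublattice $S$ containing $0$ and $1$ is a subalgebra if $p\to q=q$ whenever $p\ne1$ is join-irreducible in $S$, $q$ is meet-irreducible in $S$, and $p\not\le q$.
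\end{quote}

\begin{lemma}\label{forks}
Let $H$ be a well-connected algebra with $n$ generators that is $\fG_3$-free and $\fR_2$-free. Then $|H|\le2^{2^n}+n+1$ and $H\cong\Up(\fF)$ for some $\fF\in\Hpa$.
\end{lemma}

\begin{proof}
(1) \emph{The dense elements form a chain.} Suppose that $d,e$ are dense and incomparable. Then $a=d\to e$ and $b=e\to d$ are dense and different from $1$, with $a\to b=b$ and $b\to a=a$. So $a,b$ are incomparable, $a\land b$ is dense, and $a\lor b\ne1$. By $(*)$, the set $\{0,a\land b,a,b,a\lor b,1\}$ is a subalgebra. It is isomorphic to $\Up(\fR_2)$, a contradiction.

(2) \emph{Every element is regular or dense.} Suppose that $e$ is neither, and put $a=\neg\neg e$ and $b=\neg e$. Then $0<e<a$, $b\ne0$, $a\land b=0$ and $a\lor b\ne1$. Both $a\lor b$ and $a\to e$ lie above $e\lor b$, so they are dense and hence comparable. Since $a\not\le e$, we must have $a\to e\le a\lor b$, and distributivity gives $a\to e=e\lor b$.

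The six joins of a member of $\{0,e,a\}$ with a member of $\{0,b\}$ are distinct. Together with $1$ they form a copy of the lattice $\Up(\fG_3)$. Its join-irreducibles are $e,a,b,1$ and its meet-irreducibles are $a,b,e\lor b,a\lor b$. We have
\[
e\to b=a\to b=b,\qquad b\to a=a,\qquad a\to(e\lor b)=a\to e=e\lor b .
\]
By $(*)$ this copy is a subalgebra, a contradiction.

(3) \emph{If $a$ is not dense and $d$ is dense, then $a\le d$.} Indeed, $a\land d$ is not dense, so by (2) we have $a\land d=\neg\neg(a\land d)=\neg\neg a\ge a$. With (1), this shows that a dense element is comparable with every element.

(4) Let $S$ consist of the regular elements, the generators, and the least dense element if there is one. The regular elements form an $n$-generated Boolean algebra, so $|S|\le2^{2^n}+n+1$. We check that $S$ is a subalgebra, so that $S=H$.

Let $a,b\in S$. If neither is dense, then $a\land b$ and $a\to b$ are regular, and by (2) and (3) $a\lor b$ is regular or is the least dense element. If one is dense, they are comparable, and only $a\to b$ with $b<a$ needs attention. Here $a$ is dense and $a\not\le a\to b$. So $a\to b\le a$, which gives $a\to b=b$.

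(5) Thus $H\cong\Up(\fF)$ for a frame $\fF$. Incomparable points have incomparable cones, so neither cone is dense. By (3) both cones lie within the set of end points, which is dense. Hence $\fF\in\Hpa$.
\end{proof}

\begin{lemma}\label{rhombi}
Let $H$ be a well-connected algebra with $n$ generators that is $\fF_2$-free, $\Gp$-free and $\Rp$-free. Then $|H|\le2^{2^n}+n+2$ and $H\cong\Up(\fF)$ for some $\fF\in\Hun$.
\end{lemma}

\begin{proof}
Every $e\ne0$ is dense, since otherwise $\{0,\neg e,\neg\neg e,\neg e\lor\neg\neg e,1\}$ would be, by $(*)$, a subalgebra isomorphic to $\Up(\fF_2)$. So the meet $p$ of the nonzero generators is dense. If $p=1$, then $H=\{0,1\}$ and we are done.

Otherwise the interval $[p,1]$ is a well-connected algebra with bottom $p$. If $S$ is a subalgebra of $[p,1]$, then $\{0\}\cup S$ is a subalgebra of $H$, and $S\cong\Up(\fQ)$ implies $\{0\}\cup S\cong\Up(\fQ{+})$. It follows that $H=\{0\}\cup[p,1]$, and that $[p,1]$ is $n$-generated, $\fG_3$-free and $\fR_2$-free. Apply Lemma~\ref{forks} to $[p,1]$.
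\end{proof}

\begin{theorem}\label{structure}
A logic $\Lo$ omits $\fG_3$ and $\fR_2$ iff $\Lo(\Hpa)\subseteq\Lo$. It omits $\fF_2$, $\Gp$ and $\Rp$ iff $\Lo(\Hun)\subseteq\Lo$. In either case $\Lo$ is locally tabular, and its frames lie in $\Hpa$ or $\Hun$, respectively.
\end{theorem}

\begin{proof}
If $\Lo$ omits $\fQ$, every algebra validating $\Lo$ is $\fQ$-free. So, if $\Lo$ omits the listed frames, the appropriate lemma applies to the quotient of $\Fm(X)$ by any $w\in W_X$. These quotients have bounded size, and $w$ is determined by its quotient together with the images of the variables. Hence $W_X$ is finite and $\Lo$ is locally tabular. Applied to $\Up(\fF)$, the same lemma puts every $\Lo$-frame $\fF$ in the stated class. Since $\Lo$ is the logic of its frames, the inclusion follows.

Conversely, by Theorem~\ref{jankov} and the closure properties of the two classes, $\Lo(\Hpa)$ omits every frame outside $\Hpa$, and likewise for $\Hun$. The listed frames lie outside the respective classes.
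\end{proof}

\subsection{Projective Formulas.}

In this subsection $\Lo$ is locally tabular. The first lemma is well known.

\begin{lemma}\label{realize}
Let $\fM$ be a model over $X$ whose cones are $\Lo$-frames. If $T\in W_X$ contains every formula true throughout $\fM$, then $T$ is the theory of a point of $\fM$.
\end{lemma}

\begin{proof}
Up to equivalence, let $C$ be the conjunction of $T$ and $D$ the disjunction of $\Fm(X)\setminus T$. As $T$ is prime, $C\to D\notin T$. So some point of $\fM$ makes $C$ true and $D$ false, and its theory is $T$.
\end{proof}

A formula $B\in\Fm(X)$ has the \emph{extension property} if, whenever $B$ is true at all points other than the root of a model on an $\Lo$-frame, the root can be recoloured to make $B$ true there as well. The next lemma is the locally tabular case of Ghilardi's criterion \cite{G99}.

\begin{lemma}\label{extension}
If $B\in\Fm(X)$ has the extension property, it has a projective unifier $\varepsilon\colon X\to\Fm(X)$.
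\end{lemma}

\begin{proof}
Recolour $W_X$ from the top down. The points where $B$ is true form an upset, and they keep their colours. When we reach any other point $w$, the formula $B$ has already been made true strictly above $w$. Applying the extension property to the cone of $w$, choose a colour that makes it true at $w$.

Let $\varepsilon(x)$ define, in the original model, the upset of points whose new colour contains $x$. Then $\varepsilon(W_X)$ is the recoloured model, so $\varepsilon(B)\in\Lo$. No colour has changed where $B$ was true, so $B\to(\varepsilon(x)\leftrightarrow x)\in\Lo$.
\end{proof}

\begin{lemma}\label{image}
Let $\sigma\colon X\to\Fm(Z)$, let $U$ be an upset of $W_Z$, and let $B$ be the conjunction of all $C\in\Fm(X)$, up to equivalence, such that $\sigma(C)$ is true throughout $U$. Then $B$ has the extension property in each of the following cases.
\begin{enumerate}
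\item[(a)] All $\Lo$-frames lie in $\Hpa$, and $U=W_Z$.
\item[(b)] All $\Lo$-frames lie in $\Hun$, $U=\dn v$ is the set of points below or equal to an end point $v$, and for some $x_0\in X$ the formula $\sigma(x_0)$ defines the set of end points of $W_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fM$ be a model on an $\Lo$-frame with $B$ true everywhere except possibly at the root $r$. If $r$ has exactly one immediate successor, give $r$ the colour of that point. The two points then have the same theory, and we are done.

Otherwise we construct a model $\fN$ over $Z$, on the same frame, such that all its theories lie in $U$ and $\sigma(\fN)$ agrees with $\fM$ outside $r$. Then $B$ is true throughout $\sigma(\fN)$, which is the required recolouring. For the one-point frame, use the colour of any end point of $U$. There remain a fork in case (a), and a rhombus with top $t$ in case (b).

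For $w\in W_Z$ let $f(w)$ be its theory in $\sigma(W_Z)$, and let $\Th$ denote theories in $\fM$. Let $u$ be an immediate successor of $r$. Since $B\in\Th(u)$, Lemma~\ref{realize} applied to $\sigma(U)$ gives a point $w_u\in U$ with $f(w_u)=\Th(u)$. Choose $w_u$ maximal. If $w>w_u$, then $f(w)$ properly contains $\Th(u)$. By Lemma~\ref{realize} applied to the cone of $u$, it is the theory of a point strictly above $u$.

In case (a) there is no such point, so $w_u$ is an end point. In case (b) we get $f(w)=\Th(t)$ for all $w>w_u$. If $w_u\ne v$, then $v$ is one of these points and $x_0\in f(v)$. So $\sigma(x_0)$ is true at all of them, and they all equal $v$. Thus $\up w_u=\{w_u,v\}$, whether or not $w_u=v$.

Define $\fN$ by giving $r$ the empty colour, each $u$ the colour of $w_u$, and, in case (b), $t$ the colour of $v$. Then $u$ has theory $w_u$ in $\fN$, and so has theory $\Th(u)$ in $\sigma(\fN)$. Hence $\sigma(\fN)$ agrees with $\fM$ at each $u$. In case (b) they also agree at $t$, because $x$ is true at $t$ iff $\neg\neg x$ is true at $u$. Finally, the theories of $\fN$ lie in $U$: this is trivial in case (a), and in case (b) they are all included in $v$.
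\end{proof}

\section{Unification Types.}

\subsection{Projective Approximation and Unitary Unification.}

\begin{theorem}\label{pa}
If $\Lo$ omits $\fG_3$ and $\fR_2$, it has projective approximation.
\end{theorem}

\begin{proof}
By Theorem~\ref{structure}, $\Lo$ is locally tabular and its frames lie in $\Hpa$. Let $\Pi(A)$ consist of the formulas of $\Fm(\Var(A))$, up to equivalence, that imply $A$ and have the extension property. They are projective by Lemma~\ref{extension}. If $\sigma$ unifies $A$, then the formula $B$ of Lemma~\ref{image}(a) is unified by $\sigma$ and has $A$ as a conjunct. So $B\in\Pi(A)$.
\end{proof}

\begin{theorem}\label{un}
If $\Lo$ omits $\fF_2$, $\Gp$ and $\Rp$, it has unitary unification.
\end{theorem}

\begin{proof}
By Theorem~\ref{structure}, $\Lo$ is locally tabular and its frames lie in $\Hun$. Let $A$ be unifiable and put $X=\Var(A)\cup\{x_0\}$, with $x_0$ new. List, up to equivalence, the formulas $B_1,\dots,B_s$ of $\Fm(X)$ that imply $A$ and have the extension property. Let $\varepsilon_j\colon X\to\Fm(X)$ be a projective unifier of $B_j$.

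Take any unifier $\sigma\colon\Var(A)\to\Fm(Z)$ of $A$, and let $\sigma(x_0)$ define the set of end points of $W_Z$. Every cone has a top, so $W_Z$ is the disjoint union of the upsets $\dn v$, where $v$ ranges over the end points. For each $v$, Lemma~\ref{image}(b) gives an index $j(v)$ such that $\sigma(B_{j(v)})$ is true on $\dn v$. In particular $s\ge1$. By projectivity,
\begin{equation}\label{local}
\sigma(\varepsilon_{j(v)}(x))\leftrightarrow\sigma(x)\quad\text{is true on }\dn v\text{ for all }x\in X.
\end{equation}

Choose new variables $y_1,\dots,y_{s-1}$, write $y_s$ for $\top$, and put
\[
C_j=\neg\neg y_j\land\bigwedge_{i<j}\neg y_i,\qquad
\mu(x)=\bigvee_{j=1}^s\bigl(C_j\land\varepsilon_j(x)\bigr).
\]
The substitution $\mu$ does not depend on $\sigma$. In a model with a top, one $C_j$ is true everywhere and the others nowhere, so $\mu(A)$ is true wherever $\varepsilon_j(A)$ is. Hence $\mu$ unifies $A$.

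Extend $\sigma$ to $\alpha$ by letting $\alpha(y_j)$, for $j<s$, define the union of those $\dn v$ with $j(v)=j$. On $\dn v$ the formula $\alpha(C_j)$ is true for $j=j(v)$ and false for all other $j$. By \eqref{local}, $\alpha(\mu(x))\leftrightarrow\sigma(x)$ is true throughout $W_Z$. Thus $\mu\preccurlyeq\sigma$.
\end{proof}

\begin{lemma}\label{small}
$\Lo(\fF_2)$ does not have unitary unification, and $\Lo(\fR_2)$ does not have projective approximation.
\end{lemma}

\begin{proof}
Suppose that, in $\Lo(\fF_2)$, a unifier $\tau$ of $x\lor y$ is more general than both $(x,y)\mapsto(\bot,\top)$ and $(x,y)\mapsto(\top,\bot)$. Then $\tau(x)$ and $\tau(y)$ are each false in some one-point model. Adding a root of empty colour below these two points refutes $\tau(x\lor y)$ on $\fF_2$, a contradiction.

In $\Lo(\fR_2)$, the substitution $\sigma(x)=p\lor\neg q$, $\sigma(y)=p\lor\neg\neg q$ unifies $x\lor y$. Suppose that it unifies some $B\in\Fm(\{x,y\})$ that implies $x\lor y$ and has a projective unifier $\varepsilon$. Consider a two-point chain with $p$ true only at the top, and $q$ true nowhere or everywhere. Its $\sigma$-images are coloured $\{x\}<\{x,y\}$ and $\{y\}<\{x,y\}$, so $B$ is true in both. Join them at the top and add a root of empty colour. In this model on $\fR_2$, projectivity makes $\varepsilon(y)$ false at one middle point and $\varepsilon(x)$ false at the other. So $\varepsilon(x\lor y)$ is false at the root, a contradiction.
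\end{proof}

\subsection{Nullary Unification.}

Let $\No$ be one of the four logics in \eqref{four}. For $k\ge0$ and distinct variables $y,z_1,\dots,z_k$, put
\[
\Lambda_k=\bigwedge_{1\le i,j\le k}\bigl((z_i\to z_j)\lor(z_j\to z_i)\bigr),\qquad
\sigma_k(x)=y\to\Lambda_k,\qquad \sigma_k(y)=y .
\]
In each frame of Figure~\ref{frames}, the cone of every point other than the root is a chain, so $\Lambda_k$ is true at all such points. A formula that is false at the root can be true only at such points. Therefore
\begin{equation}\label{delta}
Y\lor(Y\to\Lambda_k)\in\No\qquad\text{for every formula }Y.
\end{equation}
In particular, every $\sigma_k$ unifies $x\lor y$.

\begin{lemma}\label{count}
Let $\tau$ be an $\No$-unifier of $x\lor y$ whose values contain $m$ variables. If $\tau\preccurlyeq\sigma_k$, then $k\le2^m$.
\end{lemma}

\begin{proof}
Following the order of \eqref{four}, let $\fQ$ be the $\No$-frame $\fG_3$, $\fR_2$, $\Gp$ or $\Rp$. As in Figure~\ref{frames}, it consists of a chain $r<b<a$, a point $c>r$ incomparable with $b$, and, in the last two cases, a top $t$ above $a$ and $c$. We have $c<a$ exactly in $\fR_2$ and $\Rp$.

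Suppose that $\alpha$ witnesses $\tau\preccurlyeq\sigma_k$ and that $k>2^m$. Take incomparable points $a_1,\dots,a_k$, where $a_i$ has colour $\{y,z_i\}$. If $\fQ$ has the point $t$, put a point $t$ of colour $\{y,z_1,\dots,z_k\}$ above them all. The $\alpha$-image of this model is a model over the $m$ variables of $\tau$. So two of the $a_i$, say $a_1$ and $a_2$, have the same colour in it.

Discard the other $a_i$. Add a point $b$ of colour $\{y\}$ below $a_1$ and $a_2$. Add a point $c$ of empty colour, which lies below $a_1$ if $c<a$ in $\fQ$, and below $t$ if $t$ is present. Call this model $\fM$. The cones of $a_1$ and $a_2$ are unchanged, so these points have the same colour in $\alpha(\fM)$.

The cones of $b$ and $c$ in $\fM$ are $\No$-frames. Indeed, the cone of $c$ is the same as in $\fQ$. The cone of $b$ is $\fF_2$ in the first two cases and $\fR_2$ in the last two, and $\fF_2$ is a p-morphic image of $\fG_3$, while $\fR_2$ is one of both $\Gp$ and $\Rp$.

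In $\fM$, the formula $\sigma_k(x)$ is false at $b$, because $y$ is true there and $(z_1\to z_2)\lor(z_2\to z_1)$ is not. The formula $\sigma_k(y)$ is false at $c$. Hence in $\alpha(\fM)$ the formula $\tau(x)$ is false at $b$ and $\tau(y)$ is false at $c$.

Identifying $a_1$ with $a_2$ is a colour-preserving p-morphism of $\alpha(\fM)$. Make this identification and add a root of empty colour. The result is a model on $\fQ$ that refutes $\tau(x\lor y)$, a contradiction.
\end{proof}

\begin{theorem}\label{null}
In each of the four logics in \eqref{four}, the formula $x\lor y$ has no minimal complete set of unifiers.
\end{theorem}

\begin{proof}
Suppose that $\Sigma$ is such a set. Choose $\tau\in\Sigma$ with $\tau\preccurlyeq\sigma_0$. So some $\alpha$ takes $\tau(x)$ to $\top$ and $\tau(y)$ to $y$, up to equivalence. Let the values of $\tau$ contain $m$ variables, take $k>2^m$, and choose $z_1,\dots,z_k$ new. Put
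\[
\rho(x)=\tau(x)\land(\tau(y)\to\Lambda_k),\qquad \rho(y)=\tau(y).
\]
By \eqref{delta} and distributivity, $\rho$ unifies $x\lor y$. Substituting $\top$ for every $z_i$ shows that $\rho\preccurlyeq\tau$. Applying $\alpha$ while fixing the $z_i$ shows that $\rho\preccurlyeq\sigma_k$.

Choose $\tau'\in\Sigma$ with $\tau'\preccurlyeq\rho$. Then $\tau'\preccurlyeq\tau$, so $\tau'=\tau$ by minimality. Thus $\tau\preccurlyeq\sigma_k$, contrary to Lemma~\ref{count}.
\end{proof}

\subsection{Hereditary Finitary Unification.}

\begin{theorem}[Dzik, Kost and Wojtylak \cite{DKW}]\label{main}
Let $\Lo$ be an intermediate logic. The conditions within each of the following groups are equivalent.
\begin{enumerate}
\item[(A)] (i) $\Lo$ has hereditary projective approximation;\\
(ii) $\Lo(\Hpa)\subseteq\Lo$;\\
(iii) $\Lo$ omits $\fG_3$ and $\fR_2$.
\item[(B)] (i) $\Lo$ has hereditary unitary unification;\\
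(ii) $\Lo(\Hun)\subseteq\Lo$;\\
(iii) $\Lo$ omits $\fF_2$, $\Gp$ and $\Rp$.
\item[(C)] (i) $\Lo$ has hereditary finitary unification;\\
(ii) $\Lo(\Hpa)\subseteq\Lo$ or $\Lo(\Hun)\subseteq\Lo$;\\
(iii) $\Lo$ omits $\fG_3$, $\Gp$, $\Rp$ and at least one of $\fF_2$, $\fR_2$.
\end{enumerate}
In each condition (iii), ``$\Lo$ omits $\fQ$'' may be replaced by ``$\chi(\fQ)\in\Lo$''.
\end{theorem}

\begin{proof}
In (A) and (B), conditions (ii) and (iii) are equivalent by Theorem~\ref{structure}. Since (iii) passes to extensions, it implies (i) by Theorems~\ref{pa} and~\ref{un}. If (iii) fails, then $\Lo(\fQ)$ extends $\Lo$ for one of the listed frames $\fQ$, and (i) fails by Lemma~\ref{small} or Theorem~\ref{null}.

Condition (C)(iii) says that $\Lo$ is contained in none of the logics in \eqref{four}. So (i) implies (iii) by Theorem~\ref{null}. Next, (iii) implies (A)(iii) or (B)(iii), and hence (ii). Finally, (ii) implies (i) by (A) and (B). The last sentence is Theorem~\ref{jankov}.
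\end{proof}

\begin{corollary}
The minimal logics with hereditary finitary unification are exactly the two union splittings
\[
\Lo(\Hpa)=\mathsf{INT}+\chi(\fG_3)+\chi(\fR_2),\qquad
\Lo(\Hun)=\mathsf{INT}+\chi(\fF_2)+\chi(\Gp)+\chi(\Rp).
\]
Both are locally tabular.
\end{corollary}

\begin{proof}
The two logics are incomparable, because $\fF_2\in\Hpa$ is omitted by $\Lo(\Hun)$ and $\fR_2\in\Hun$ is omitted by $\Lo(\Hpa)$. The rest follows from Theorems~\ref{main} and~\ref{structure}.
\end{proof}

\begin{corollary}
Every intermediate logic either contains $\Lo(\Hpa)$ or $\Lo(\Hun)$, or is contained in one of
\[
\Lo(\fG_3),\qquad \Lo(\fF_2)\cap\Lo(\fR_2),\qquad \Lo(\Gp),\qquad \Lo(\Rp).
\]
These four are exactly the maximal logics with nullary unification.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{main}(C). In particular every nullary logic is contained in one of the four, and they are nullary by Theorem~\ref{null}. It remains to see that they are pairwise incomparable.

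By Theorem~\ref{jankov}, an $\Lo(\fF)$-frame other than $\fF$ has fewer points than $\fF$, and has a top if $\fF$ does. Also, a frame of $\Lo(\fF_2)\cap\Lo(\fR_2)$ is a frame of $\Lo(\fF_2)$ or of $\Lo(\fR_2)$. So each of $\fG_3$, $\Gp$ and $\Rp$ is omitted by all four logics except its own. Moreover, $\Lo(\fG_3)$ omits $\fR_2$, while $\Lo(\Gp)$ and $\Lo(\Rp)$ omit $\fF_2$.
\end{proof}

\end{document}
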